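\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\braket}[1]{\langle #1 \rangle}
\DeclareMathOperator{\interior}{int}

\begin{document}
\title{Filliman duality by finite differences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Kuperberg showed that replacing each simplex by its polar, with a suitable
sign, respects all linear relations among the characteristic measures of
simplices.  The result is an involution on polytopal measures that contains
Filliman duality as a special case.

We derive this theorem from one elementary identity: the signed
characteristic function of the polar simplex, at a given point, is a finite
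difference of the characteristic function of the cone over the original
simplex.  The proof uses no subdivision theorem, Euler characteristic,
integral transform, or induction.
\end{abstract}
\maketitle

\section{Introduction}

By a \emph{polytope} we mean a finite union of $d$-dimensional convex
polytopes in $\R^d$, and all simplices are $d$-dimensional unless we say
otherwise.  Write $\chi_P$ for the characteristic function of $P$ and $[P]$
for the measure with density $\chi_P$.  Following \cite{Kuperberg}, call $P$
\emph{non-codegenerate} if the hyperplanes of its facets all miss the origin.
Let $\cA$ be the group of signed measures generated by the $[P]$ with $P$
non-codegenerate.

A non-codegenerate simplex $\Delta$ has a \emph{polar simplex}
$\Delta^\circ$, whose facet hyperplanes are
\[
H_v=\{y : \braket{v,y}=1\},\qquad v \text{ a vertex of }\Delta .
\]
Let $\sigma(\Delta)$ count the facet hyperplanes of $\Delta$ that have
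$\Delta$ and the origin on opposite sides.  Filliman \cite{Filliman} found
that the polars of the simplices in a triangulation of a convex polytope,
taken with the signs $(-1)^\sigma$, add up to the polar body.  Kuperberg
\cite{Kuperberg} generalized this as follows.

\begin{theorem}[Kuperberg]\label{th:main}
There is exactly one homomorphism $\Phi:\cA\to\cA$ such that
\[
\Phi([\Delta])=(-1)^{\sigma(\Delta)}[\Delta^\circ]
\]
for every non-codegenerate simplex $\Delta$.  It is an involution, and in
particular an automorphism.
\end{theorem}

\begin{corollary}[Kuperberg]\label{c:convex}
Let $P$ be a convex polytope with $0\in\interior P$ and with polar body
$P^\circ$.  Then $\Phi([P])=[P^\circ]$.  Hence any expression
$[P]=\sum_j\alpha_j[\Delta_j]$ as an integer combination of non-codegenerate
simplices yields
\[
[P^\circ]=\sum_j(-1)^{\sigma(\Delta_j)}\alpha_j[\Delta_j^\circ].
\]
\end{corollary}

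The difficulty in Theorem~\ref{th:main} is to show that a linear relation
among simplices passes to their polars.  Kuperberg first finds generators for
the relations, using Newman's theorem on stellar moves.  He also outlines a
second proof, prompted by Barvinok, from the theorem that polarity is a
valuation \cite{Lawrence:polarity,Barvinok}.

In this note we instead write the value of
$(-1)^{\sigma(\Delta)}\chi_{\Delta^\circ}$ at a point as an alternating sum
of values of the characteristic function of the cone over $\Delta$
(Proposition~\ref{p:diff}).  The same sample points serve for all simplices in
a given relation, so the theorem follows by adding.  The identity combines two
known devices: the flipped cones of Varchenko and Lawrence
\cite{Varchenko,Lawrence:volume}, and the difference operators used in proofs
of Brion's formula \cite{BHS}.  We have not seen the identity, or this proof,
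elsewhere.  Section~\ref{s:cones} compares it with the closest earlier
arguments.

\section{Proof of Theorem~\ref{th:main}}

We first verify two routine facts that are implicit in the statement of the
theorem.

\smallskip\noindent\emph{The polar simplex.}
Let $\Delta$ be a non-codegenerate simplex with vertices $v_0,\dots,v_d$, and
let $\lambda_0,\dots,\lambda_d$ be the barycentric coordinates of the origin.
They are nonzero, and $\sigma(\Delta)$ of them are negative.  Any $d$ of the
vertices are linearly independent, so there are unique points $w_j$ with
$\braket{v_i,w_j}=1$ for $i\ne j$.  The affine functions
$\beta_i(y)=\lambda_i(1-\braket{v_i,y})$ sum to $1$, and therefore
$\beta_i(w_j)=\delta_{ij}$.  Thus the $w_j$ are the vertices of
$\Delta^\circ$, the $\beta_i$ are its barycentric coordinates, and
\begin{equation}\label{e:polar}
y\in\interior\Delta^\circ
\iff \lambda_i\,(1-\braket{v_i,y})>0\ \text{ for all } i.
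\end{equation}
Since $\beta_i(0)=\lambda_i$, the simplex $\Delta^\circ$ is non-codegenerate
and $\sigma(\Delta^\circ)=\sigma(\Delta)$.  Since the equations defining the
$w_j$ are symmetric, $\Delta^{\circ\circ}=\Delta$.

\smallskip\noindent\emph{Non-codegenerate simplices generate $\cA$.}
The facet hyperplanes of a non-codegenerate polytope cut it into convex ones,
so consider a convex non-codegenerate $P$.  Triangulate $\partial P$.  Each
$(d-1)$-simplex obtained lies in a hyperplane that misses the origin, so its
vertices are linearly independent.  Call $a\in\interior P$ \emph{generic} if
it lies in the linear span of no $d-1$ vertices of this triangulation.  Coning
from a generic $a$ gives a triangulation $\cT_a$ of $P$ by non-codegenerate
simplices.

\smallskip
Now we come to the identity.  For $x\in\R^d$ put $\hat x=(x,1)\in\R^{d+1}$.
Let $c_\Delta$ be the characteristic function of the open cone spanned by
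$\hat v_0,\dots,\hat v_d$.  Fix a finite set $V\subset\R^d$ and a point $y$
with $\braket{v,y}\neq1$ for all $v\in V$.  For a function $f$ on $\R^{d+1}$,
define
\[
(Df)(z)=\sum_{S\subseteq V}(-1)^{|S|}\,f\Bigl(z+\sum_{v\in S}u_v\Bigr),
\qquad\text{where}\quad
u_v=\frac{2\,\hat v}{\braket{v,y}-1}.
\]

\begin{proposition}\label{p:diff}
If $\Delta$ is a non-codegenerate simplex with vertices in $V$, then for all
$z$ in a neighborhood of $\hat 0$,
\[
(Dc_\Delta)(z)=(-1)^{\sigma(\Delta)}\chi_{\Delta^\circ}(y).
\]
\end{proposition}

\begin{proof}
Let $\ell(x,t)=t-\braket{x,y}$, so that $\ell(\hat0)=1$ and $\ell(u_v)=-2$.
Let $b_0,\dots,b_d$ be the coordinate functions of the basis
$\hat v_0,\dots,\hat v_d$, so that $b_i(\hat0)=\lambda_i$.  Set $\theta(s)=1$
for $s>0$ and $\theta(s)=0$ for $s\le0$.  We compare
\[
c_\Delta=\prod_{i=0}^d\theta(b_i)
\qquad\text{with}\qquad
g=\prod_{i=0}^d\bigl(\theta(b_i)-\epsilon_i\bigr),
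\qquad
\epsilon_i=\begin{cases}
0&\text{if }\ell(\hat v_i)>0,\\
1&\text{if }\ell(\hat v_i)<0.
\end{cases}
\]

First, $Dc_\Delta=Dg$.  Indeed, when $g$ is multiplied out, every term other
than $c_\Delta$ omits some $b_i$, and so is invariant under translation by
$u_{v_i}$.  The operator $D$ kills such a function, because the summands for
$S$ and $S\cup\{v_i\}$ cancel.

Second, $(Dg)(z)=g(z)$ whenever $\ell(z)<2$.  Indeed, wherever $g\ne0$ we have
$b_i\,\ell(\hat v_i)\ge0$ for every $i$, and hence
$\ell=\sum_i b_i\,\ell(\hat v_i)\ge0$.  But $\ell<0$ at each point
$z+\sum_{v\in S}u_v$ with $S\ne\emptyset$.

Finally, for $z$ near $\hat0$ each $b_i(z)$ has the sign of $\lambda_i$.  The
$i$th factor of $g(z)$ then equals the sign of $\lambda_i$ if
$\lambda_i\,\ell(\hat v_i)>0$, and equals $0$ otherwise.  Since
$\ell(\hat v_i)=1-\braket{v_i,y}\neq0$, equation \eqref{e:polar} gives
$g(z)=(-1)^{\sigma(\Delta)}\chi_{\Delta^\circ}(y)$.
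\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
Suppose that $\sum_j\alpha_j[\Delta_j]=0$, where the $\Delta_j$ are finitely
many non-codegenerate simplices.  Let $V$ be the set of all their vertices,
and let $y$ lie on none of the hyperplanes $H_v$ with $v\in V$.  The function
$f=\sum_j\alpha_jc_{\Delta_j}$ is the cone over our relation, so it vanishes
almost everywhere.  So does $Df$, which is a finite signed sum of translates
of $f$.  Choosing $z$ near $\hat0$ with $(Df)(z)=0$, we get from
Proposition~\ref{p:diff}
\[
\sum_j\alpha_j(-1)^{\sigma(\Delta_j)}\chi_{\Delta_j^\circ}(y)=0 .
\]
This holds for almost every $y$, so
$\sum_j\alpha_j(-1)^{\sigma(\Delta_j)}[\Delta_j^\circ]=0$.

Since the $[\Delta]$ generate $\cA$, it follows that $\Phi$ exists and is
unique.  Its square is the identity because $\Delta^{\circ\circ}=\Delta$ and
$\sigma(\Delta^\circ)=\sigma(\Delta)$.
\end{proof}

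\section{Proof of Corollary~\ref{c:convex} and an example}

The following argument is adapted from \cite{Kuperberg}.  Using a generic
interior apex removes the limiting step that is needed there.

\begin{proof}[Proof of Corollary~\ref{c:convex}]
Let $\varphi$ be the density of $\Phi([P])$.  By Theorem~\ref{th:main}, for
each generic $a\in\interior P$,
\[
\varphi=\sum_{\Delta\in\cT_a}(-1)^{\sigma(\Delta)}\chi_{\Delta^\circ}
\quad\text{almost everywhere.}
\]

If $y\in\interior P^\circ$, then $\braket{v,y}<1$ for every $v\in P$.  By
\eqref{e:polar}, $y$ lies in $\Delta^\circ$ exactly when all $\lambda_i$ are
positive, that is, when $0\in\interior\Delta$.  This happens for exactly one
$\Delta\in\cT_a$, and that simplex has $\sigma(\Delta)=0$.  So $\varphi=1$
almost everywhere on $P^\circ$.

In each $\Delta\in\cT_a$, the facet opposite $a$ lies in $\partial P$, so $0$
and $a$ are on the same side of it.  Thus the $\lambda_i$ belonging to $a$ is
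positive.  By \eqref{e:polar}, $\varphi=0$ almost everywhere on the half-space
$\braket{a,y}>1$.  As $a$ runs through a countable dense set of generic points
of $P$, these half-spaces cover the complement of $P^\circ$.  Hence
$\Phi([P])=[P^\circ]$, and the last assertion follows by linearity.
\end{proof}

To see Proposition~\ref{p:diff} at work, let $\Delta$ be the interval from $1$
to $2$.  Then $\sigma(\Delta)=1$, and $\Delta^\circ$ is the interval from
$1/2$ to $1$.  Take $V=\{1,2\}$ and $y=3/4$, so that $u_1=(-8,-8)$ and
$u_2=(8,4)$.  At $z=\hat0$ the finite difference is
\[
c_\Delta(0,1)-c_\Delta(-8,-7)-c_\Delta(8,5)+c_\Delta(0,-3).
\]
Only $(8,5)$ lies in the cone over $\Delta$, and the sum is
$-1=-\chi_{\Delta^\circ}(3/4)$.

\section{Relation to valuations on cones}\label{s:cones}

Nothing in this section is used in the proofs above.

The shortest earlier route to Theorem~\ref{th:main} that we know is the one
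through the polarity valuation.  In its standard form
\cite[Chapter~IV]{Barvinok}, one first constructs the Euler characteristic as
a linear functional, by induction on dimension, and then expresses the polar
body through it.  That theorem concerns functions rather than measures, and it
is sensitive to boundaries.  To deduce Theorem~\ref{th:main}, one must still
choose a consistent half-open representative for each measure, and then
identify the resulting map with the signed polarity of simplices
\cite[Section~4]{Kuperberg}.  Proposition~\ref{p:diff} replaces all of these
steps.  Finite differences respect equality almost everywhere, so boundaries
can be ignored, and the sign $(-1)^\sigma$ appears directly as a product of
$d+1$ signs.

The function $g$ in our proof is the signed Lawrence--Varchenko flip of the
cone over $\Delta$.  That a cone agrees with its signed flip modulo cones
containing lines is standard; see \cite{BHS} or \cite[Claim~1]{ABR}.  Up to
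conventions on signs and boundaries, $g$ is also the simplicial case of the
function $\psi_C$ of Goresky, Kottwitz, and MacPherson
\cite[Appendix~A]{GKM}.  They define $\psi_C$ for all polyhedral cones by a
sum over faces, and it is a valuation in $C$ (see also \cite{EMR}).  The first
two steps of our proof obtain the linearity needed here without leaving
simplicial cones.

Cones containing lines are annihilated by difference operators.  This is the
mechanism behind the rational generating functions of cones, in an argument
presented in \cite{BHS} and attributed there to Brion.  The second step of our
proof uses it to recover a function supported in a half-space from its class
modulo such cones.  Related uniqueness statements were proved by Frettl\"oh
and Glazyrin \cite{FG}, by induction on dimension, and by Akopyan,
B\'ar\'any, and Robins \cite{ABR}, by means of the Fourier--Laplace transform.
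For the transform approach see also Brion and Vergne \cite{BV}, and
Arkani-Hamed, Bai, and Lam \cite{ABL}, who relate the duality of signed
triangulations to canonical forms.

\end{document}
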